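\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{previewA}{Theorem \ref{thm:nonuniform}}
\newtheorem*{previewB}{Theorem \ref{thm:uniform}}
\newtheorem*{previewC}{Theorem \ref{thm:bounded}}
\newtheorem*{previewD}{Theorem \ref{thm:weak}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\dom}{dom}
\newcommand{\baire}{\omega^{\omega}}
\newcommand{\cantor}{2^{\omega}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\red}[1]{\leq_{\mathrm{#1}}}
\newcommand{\eqv}[1]{\equiv_{\mathrm{#1}}}
\newcommand{\rg}{\mathrm{g}}
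\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{ed}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\begin{document}

\title{Generic, Dense and Effective Dense Degrees Without Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astor, Hirschfeldt and Jockusch asked whether functions and sets have the same degrees under the reducibilities that tolerate failure on a set of density \(0\). Gerdes showed that they do for coarse reducibility, while the effective dense degree of a \(3\)-generic function contains no set. We settle the remaining cases, generic and dense reducibility, and reduce the genericity required. The non-uniform generic, dense and effective dense degrees of a \(2\)-generic function contain no set, and for the uniform degrees weak \(2\)-genericity is enough. On the other hand, every function dominated by a \(\Delta^0_2\) function is equivalent to a set in all six senses, and some weakly \(2\)-generic function has a set in its non-uniform generic and effective dense degrees. We deduce an exact description of the oracles that compute a function whose uniform degree contains no set. We also show that effective dense reducibility implies generic reducibility.
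\end{abstract}

\maketitle

\section{Introduction}

An algorithm which is correct on a set of density \(1\) can fail on the other inputs in several ways. It may diverge (generic computation), give a wrong answer (coarse computation), do either (dense computation), or announce that it has no answer (effective dense computation). The computability theoretic study of the first two notions was taken up in \cite{JS}, and the associated reducibilities were developed in \cite{Igusa,DI,HJKS}. Dense and effective dense reducibility were introduced in \cite{AHJ}. Each of the four reducibilities has a uniform and a non-uniform version.

Every function is Turing equivalent to its graph, but passing to the graph does not respect density. This led Astor, Hirschfeldt and Jockusch \cite[\S7]{AHJ} to ask whether the degrees of functions under these reducibilities are the same as the degrees of sets. Gerdes \cite{Gerdes} answered four of the eight cases. He proved that every function is uniformly coarsely equivalent to a set, and that no \(3\)-generic function is non-uniformly effective dense equivalent to a set. To our knowledge the four generic and dense cases have remained open. In this paper we answer them, and we investigate how much genericity is really needed.

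In the following statements the subscripts \(\rg\), \(\rd\) and \(\re\) stand for generic, dense and effective dense, and a prefix \(\mathrm{n}\) or \(\mathrm{u}\) selects the non-uniform or uniform version.

\begin{previewA}
If \(f\in\baire\) is \(2\)-generic then no set \(X\) satisfies \(f\eqv{ng}X\), \(f\eqv{nd}X\) or \(f\eqv{ned}X\).
\end{previewA}

Together with \cite{Gerdes} this completes the answer: coarse reducibility is the only one of the four for which every degree contains a set. It also lowers the hypothesis of Gerdes's theorem from \(3\)-genericity to \(2\)-genericity. We obtain the effective dense case from the generic case by proving that effective dense reducibility implies generic reducibility, both uniformly and non-uniformly (proposition \ref{prop:ed-g}). That implication was also asked about in \cite{AHJ} (Open Question 7.2 of the arXiv version). For the uniform degrees a weaker hypothesis suffices.

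\begin{previewB}
If \(f\in\baire\) is weakly \(2\)-generic then no set \(X\) satisfies \(f\eqv{ug}X\), \(f\eqv{ud}X\) or \(f\eqv{ued}X\).
\end{previewB}

Our other two theorems go in the opposite direction.

\begin{previewC}
If \(f\in\baire\) is dominated by a \(\Delta^0_2\) function then there is a single set \(X\) with \(f\eqv{ug}X\), \(f\eqv{ud}X\) and \(f\eqv{ued}X\).
\end{previewC}

There are \(\Delta^0_2\) \(1\)-generic functions, so \(1\)-genericity is insufficient for all six reducibilities. Combined with a result of Andrews, Gerdes and Miller \cite{AGM}, theorems \ref{thm:uniform} and \ref{thm:bounded} give an exact boundary. For each of the three uniform reducibilities, an oracle computes a function equivalent to no set iff it computes a function dominated by no \(\Delta^0_2\) function (corollary \ref{cor:degrees}). Theorem \ref{thm:bounded} also gives a negative answer to the second part of \cite[Question 6]{Gerdes}, which asks if a function that is non-uniformly effective dense equivalent to a set must be computably bounded on a set of density \(1\).

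\begin{previewD}
There are a weakly \(2\)-generic \(f\in\baire\) and a set \(X\) with \(f\eqv{ned}X\) and \(f\eqv{ng}X\).
\end{previewD}

Thus, in the usual hierarchy
\[
2\text{-generic}\implies\text{weakly }2\text{-generic}\implies 1\text{-generic},
\]
our hypotheses are optimal for five of the six reducibilities. For non-uniform dense reducibility we know that \(2\)-genericity suffices and that \(1\)-genericity does not, but we leave weak \(2\)-genericity open (see \S\ref{sec:future}).

The negative results build on an idea from \cite[\S4]{Gerdes}: hide an interval of arguments of \(f\) and apply the pigeonhole principle to the values that \(f\) might take there. We point out further debts as they arise. None of the theorems of \cite{Gerdes} is used in our proofs.

\section{Definitions}

\subsection{Standard Notation}

We identify sets with their characteristic functions and partial functions with their graphs. The cardinality of \(S\) is \(|S|\), and \(S=^*T\) means that \(S\) and \(T\) differ finitely. We write \(W(R)\) for the result of applying the enumeration operator \(W\) to \(R\subseteq\omega\times\omega\), and we regard \(W(R)\) as a subset of \(\omega\times\omega\). For \(Y\in\cantor\), \(W(Y)\) means \(W\) applied to the graph of \(Y\). Enumeration operators are monotone, and each element of \(W(R)\) belongs to \(W(R')\) for some finite \(R'\subseteq R\).

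A function \(f\in\baire\) meets \(D\subseteq\omega^{<\omega}\) if some initial segment of \(f\) is in \(D\), and avoids \(D\) if some initial segment of \(f\) has no extension in \(D\). It is \(n\)-generic if it meets or avoids every \(\Sigma^0_n\) set of strings, and weakly \(n\)-generic if it meets every dense \(\Sigma^0_n\) set of strings. Changing finitely many values of a \(1\)-generic function leaves it \(1\)-generic.

\subsection{Less Common Definitions}

The output of an enumeration operator need not be single-valued, so we make the following definitions for arbitrary \(R,R'\subseteq\omega\times\omega\) and \(S\subseteq\omega\).
\begin{align*}
R^{-S}&=\{(x,y)\in R : x\notin S\}\\
R\sd R'&=\{x : (x,y)\in R\text{ and }(x,y')\in R'\text{ for some }y\neq y'\}
\end{align*}
On \(\cantor\) the second operation is the symmetric difference. Given \(h\in\baire\), we say that \(R\) is \emph{right} about \(h\) at \(x\) if \((x,h(x))\in R\) and \emph{wrong} about \(h\) at \(x\) if \(x\in R\sd h\). Both properties persist when \(R\) grows. As in \cite{Gerdes}, \(h^{\Box S}\) is the function which takes the special value \(\Box\) on \(S\) and agrees with \(h\) elsewhere.

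\subsection{Density}

A set \(S\) is \emph{null} if \(|S\cap[0,l)|/l\to0\), and has \emph{density \(1\)} if its complement is null. The ideal of null sets is \(\I\). We partition \(\omega\) into the \emph{blocks} \(I_n=[2^n-1,2^{n+1}-1)\) and put
\[
d_n(S)=2^{-n}|S\cap I_n|,\qquad\qquad \norm{S}=\sup_n d_n(S).
\]
Measuring density on dyadic blocks is a standard device (see \cite{JS} and \cite[\S5]{Gerdes}).

\begin{lemma}\label{lem:metric}
A set \(S\) is null iff \(d_n(S)\to0\). With the distance \(\norm{S\sd T}\), \(\I\) is a complete metric space in which the finite sets are dense. For each \(l\), sufficiently close sets agree below \(l\).
\end{lemma}
\begin{proof}
The first claim follows from the inequalities
\[
d_n(S)\leq 2\cdot\frac{|S\cap[0,2^{n+1})|}{2^{n+1}},\qquad
\frac{|S\cap[0,l]|}{l+1}\leq\sum_{i\leq n}2^{i-n}d_i(S)\quad\text{for }l\in I_n.
\]
It implies that every null set is the limit of its finite initial parts. Sets at distance less than \(2^{-n}\) agree on \(I_0,\dots,I_n\). So a Cauchy sequence is eventually constant on each block and converges in distance to its pointwise limit. That limit is null, since a uniform limit of sequences tending to \(0\) tends to \(0\).
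\end{proof}

\subsection{The Reducibilities}

We use the definitions of \cite{AHJ}.

\begin{definition}
Let \(f\in\baire\). A \emph{dense description} of \(f\) is a partial function that is defined and equal to \(f\) on a set of density \(1\). The \emph{generic descriptions} of \(f\) are the functions \(f^{-S}\) with \(S\in\I\). The \emph{effective dense descriptions} of \(f\) are the functions \(f^{\Box S}\) with \(S\in\I\). We call these \(\rd\)-, \(\rg\)- and \(\re\)-descriptions.
\end{definition}

\begin{definition}
For \(r\in\{\rg,\rd\}\) we write \(h\leq_{\mathrm{n}r}f\) if for every \(r\)-description \(\psi\) of \(f\) there is an enumeration operator \(W\) such that \(W(\psi)\) is an \(r\)-description of \(h\). We write \(h\leq_{\mathrm{u}r}f\) if one \(W\) works for all \(\psi\). The relations \(\red{ned}\) and \(\red{ued}\) are defined in the same way using \(\re\)-descriptions and Turing functionals.
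\end{definition}

When \(h\) is a set we always assume that \(W\) only outputs pairs in \(\omega\times\{0,1\}\), since deleting the other pairs from a description of a set leaves a description. A function is \emph{\(r\)-computable} if it has a (partial) computable \(r\)-description.

\section{Non-Uniform Degrees Without Sets}\label{sec:nonuniform}

This section is devoted to our first theorem.

\begin{theorem}\label{thm:nonuniform}
If \(f\in\baire\) is \(2\)-generic then no set \(X\) satisfies \(f\eqv{ng}X\), \(f\eqv{nd}X\) or \(f\eqv{ned}X\).
\end{theorem}

Here is the idea. Let \(A_m\) be a small fixed fraction of the block \(I_m\). A reduction of \(X\) to \(f\) can describe \(X\) without looking at \(A_m\). So, as we vary \(f\) on \(A_m\), its outputs all agree outside one null set, and two of them must be close in norm. A reduction of \(f\) to \(X\), however, recovers most of the values on \(A_m\) even after a set of small norm is erased from its input. So the output for \(f\) is far from the output for any function that differs from \(f\) exactly on \(A_m\). This last assertion is a \(\Pi^0_2\) property of \(f\), and \(2\)-genericity passes it on to the variants of \(f\), giving a contradiction.

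We save a quantifier compared with \cite{Gerdes} by never forcing the statement that a set is null. Such statements are used only for \(f\) itself.

\subsection{Preliminaries}

We first dispose of the effective dense case. The proof turns a Turing functional into an enumeration operator by collecting its computations on finite oracles, as was done for generic oracles in \cite{Igusa} and \cite[\S3]{AHJ}.

\begin{proposition}\label{prop:ed-g}
For all \(f,h\in\baire\), \(h\red{ued}f\) implies \(h\red{ug}f\), and \(h\red{ned}f\) implies \(h\red{ng}f\).
\end{proposition}
\begin{proof}
For \(\rho\in(\omega\cup\{\Box\})^{<\omega}\) let \(B_\rho=\rho^{-1}(\Box)\). Say that \(\rho\) \emph{fits} a partial function \(\psi\) if \((x,\rho(x))\in\psi\) for all \(x\in\dom\rho\setminus B_\rho\). A Turing functional \(\Phi\) and a computable set \(\mathcal A\) of such strings determine the enumeration operator
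\[
W_{\Phi,\mathcal A}(\psi)=\{(x,y)\in\omega\times\omega : \Phi^\rho(x){\downarrow}=y\text{ for some }\rho\in\mathcal A\text{ that fits }\psi\}.
\]
Fix a generic description \(\psi=f^{-C}\).

Suppose that \(\Phi\) witnesses \(h\red{ued}f\), and let \(\mathcal A\) contain all strings. Every string that fits \(\psi\) extends to an \(\re\)-description of \(f\), so \(W_{\Phi,\mathcal A}(\psi)\subseteq h\). Every initial segment of \(f^{\Box C}\) fits \(\psi\), so the domain of \(W_{\Phi,\mathcal A}(\psi)\) has density \(1\). The operator does not depend on \(\psi\), so \(h\red{ug}f\).

Now suppose that \(h\red{ned}f\). The space \(\I_C=\{S\in\I:S\supseteq C\}\) is closed in \(\I\), hence complete. It is covered by the countably many sets
\[
\mathcal S_\Phi=\{S\in\I_C:\Phi(f^{\Box S})\text{ is an \(\re\)-description of }h\}.
\]
By the Baire category theorem some \(\mathcal S_\Phi\) is dense in an open ball of \(\I_C\). Shrinking the ball, we may assume that it has center \(S_0\in\mathcal S_\Phi\) and rational radius \(\delta\). Choose \(L\) with \(d_n(S_0)<\delta/2\) for all \(n\geq L\). Let \(\mathcal A\) consist of the strings \(\rho\) which extend the restriction of \(f^{\Box S_0}\) to \(\bigcup_{n<L}I_n\) and satisfy \(d_n(B_\rho)<\delta/2\) for all \(n\geq L\).

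All long initial segments of \(f^{\Box S_0}\) belong to \(\mathcal A\) and fit \(\psi\), so the domain of \(W_{\Phi,\mathcal A}(\psi)\) has density \(1\). If \(\rho\in\mathcal A\) fits \(\psi\) then \(B_\rho\cup(S_0\setminus\dom\rho)\) contains \(C\) and lies in the ball. Some \(S\in\mathcal S_\Phi\) therefore agrees with it on \(\dom\rho\), and then \(\rho\) is an initial segment of \(f^{\Box S}\). Hence \(W_{\Phi,\mathcal A}(\psi)\subseteq h\).
\end{proof}

Genericity will enter only through the following standard fact.

\begin{lemma}\label{lem:transfer}
Suppose that \(f\) is weakly \(2\)-generic and belongs to a \(\Pi^0_2\) class \(\mathcal P\subseteq\baire\). Then there is a string \(\tau\) such that every \(1\)-generic extending \(\tau\) is in \(\mathcal P\). If \(f\) is \(2\)-generic we can take \(\tau\) to be an initial segment of \(f\).
\end{lemma}
\begin{proof}
Choose uniformly r.e.\ sets of strings \(O_i\), closed under extension, such that \(\mathcal P\) consists of the functions meeting every \(O_i\). Let \(B\) be the set of strings which, for some \(i\), have no extension in \(O_i\). Then \(B\) is \(\Sigma^0_2\) and \(f\) does not meet it. So \(B\) is not dense, that is, some \(\tau\) has no extension in \(B\). If \(f\) is \(2\)-generic then it avoids \(B\), and we can choose \(\tau\) along \(f\). A function extending \(\tau\) avoids no \(O_i\), so if it is \(1\)-generic it meets them all.
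\end{proof}

The next lemma is where it matters that a set takes only finitely many values.

\begin{lemma}\label{lem:pigeon}
Let \(\theta_0,\theta_1,\dots\) be \(\{0,1\}\)-valued partial functions which all extend one function whose domain has density \(1\). For every \(\delta>0\) there are \(y\neq z\) with \(\norm{\theta_y\sd\theta_z}\leq\delta\).
\end{lemma}
\begin{proof}
All the sets \(\theta_y\sd\theta_z\) lie in one null set \(C\). Choose \(L\) with \(d_n(C)\leq\delta\) for \(n\geq L\), and then choose \(y\neq z\) such that \(\theta_y\) and \(\theta_z\) have the same restriction to \(\bigcup_{n<L}I_n\).
\end{proof}

\subsection{Extracting Operators}

For the rest of this section \(r\in\{\rg,\rd\}\). We replace each of the two non-uniform reductions by a single operator that tolerates certain small erasures. The category arguments below correspond to the forcing with density bounds in \cite[\S4.1]{Gerdes}.

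\begin{lemma}\label{lem:forward}
If \(X\leq_{\mathrm{n}r}f\) then there are an enumeration operator \(W\) and \(q\in\omega\) such that \(W(f^{-F})\) is an \(r\)-description of \(X\) for every finite \(F\) with \(\norm F\leq2^{-q}\).
\end{lemma}
\begin{proof}
By the Baire category theorem there is an operator \(W_0\) such that
\[
\mathcal S=\{S\in\I:W_0(f^{-S})\text{ is an \(r\)-description of }X\}
\]
is dense in an open ball. We may assume that the ball has a finite center \(S_0\) and radius greater than \(2^{-q}\). Put \(W(R)=W_0(R^{-S_0})\).

Given \(F\), the set \(T=S_0\cup F\) lies in the ball. So for each \(l\) with \(T\subseteq[0,l)\) there is \(S_l\in\mathcal S\) with \(S_l\cap[0,l)=T\). Now \(W(f^{-F})=W_0(f^{-T})\) contains each of the descriptions \(W_0(f^{-S_l})\), so it is right about \(X\) on a set of density \(1\). Each of its finite subsets is contained in one of these descriptions, so it is single-valued, and if \(r=\rg\) it is nowhere wrong.
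\end{proof}

In the other direction we must be able to erase certain infinite sets. As in \cite{Gerdes}, we use conditions that commit to erasing finitely many of them.

\begin{lemma}\label{lem:backward}
Suppose that \(f\leq_{\mathrm{n}r}X\), that \(\psi\) is an \(r\)-description of \(X\), that \(C_0\subseteq C_1\subseteq\cdots\) are null and that \(\eta>0\). Then there are an enumeration operator \(V\), numbers \(k,N\), a rational \(\delta>0\) and a set \(U=^*C_k\) such that the following hold for \(\chi=\psi^{-U}\).
\begin{enumerate}
\item \(V(\chi)\) is single-valued.
\item If \(\norm E<\delta\) and \(E\subseteq C_j\) for some \(j\) then, for all \(m\geq N\), \(V(\chi^{-E})\) is right about \(f\) at more than \((1-\eta)2^m\) points of \(I_m\).
\end{enumerate}
\end{lemma}
\begin{proof}
List all pairs \((V_i,N_i)\) consisting of an operator and a number. Let \(\mathcal T_i\) be the set of \(S\in\I\) such that \(V_i(\psi^{-S})\) is single-valued and, for all \(m\geq N_i\), is right about \(f\) at more than \((1-\eta)2^m\) points of \(I_m\). For null \(S\) the function \(\psi^{-S}\) is an \(r\)-description of \(X\), so \(\I=\bigcup_i\mathcal T_i\). Define
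\[
\mathcal C=\{U:U=^*C_k\text{ for some }k\},\qquad
[U,\delta]=\{S\in\I:S\supseteq U\text{ and }\norm{S\setminus U}\leq\delta\}.
\]
For \(U\in\mathcal C\) the set \([U,\delta]\) is non-empty and closed, with diameter at most \(2\delta\). We claim that there are \(i\), \(U\in\mathcal C\) and a rational \(\delta>0\) such that
\begin{equation}\label{eq:dense}
\text{if }U\subseteq U'\in\mathcal C,\ \norm{U'\setminus U}<\delta\text{ and }\gamma>0\text{ then }[U',\gamma]\cap\mathcal T_i\neq\emptyset.
\end{equation}
Suppose not, and start with \(U_0=C_0\) and \(\delta_0=1\). The failure of \eqref{eq:dense} for \(i,U_i,\delta_i\) gives \(U_{i+1}\in\mathcal C\) such that, for all small enough rational \(\delta_{i+1}>0\),
\[
[U_{i+1},\delta_{i+1}]\subseteq[U_i,\delta_i]\setminus\mathcal T_i.
\]
We may take \(\delta_{i+1}\leq2^{-i}\). By completeness these nested sets have a common point, and it lies in no \(\mathcal T_i\). This contradiction proves the claim.

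Fix \(i,U,\delta\) satisfying \eqref{eq:dense} and \(k\) with \(U=^*C_k\), and let \(V=V_i\) and \(N=N_i\). Taking \(U'=U\) and \(\gamma\) small, we see that each finite subset of \(V(\chi)\) is contained in \(V(\psi^{-S})\) for some \(S\in\mathcal T_i\). This gives (1). For (2) we may assume that \(j\geq k\). Let
\[
U'=U\cup E\cup(C_j\setminus[0,l)).
\]
Then \(U'=^*C_j\), and \(\norm{U'\setminus U}<\delta\) if \(l\) is large. By \eqref{eq:dense} some \(S\in\mathcal T_i\) contains \(U'\), and \(V(\chi^{-E})\supseteq V(\psi^{-S})\).
\end{proof}

\subsection{Verification}

\begin{proof}[Proof of theorem \ref{thm:nonuniform}]
By proposition \ref{prop:ed-g} it is enough to refute \(f\equiv_{\mathrm{n}r}X\) for \(r\in\{\rg,\rd\}\). Assume this equivalence, take \(W\) and \(q\) from lemma \ref{lem:forward}, and put \(\epsilon=2^{-q}\). For \(m\geq q\) let \(A_m\) consist of the first \(\epsilon2^m\) elements of \(I_m\). Define
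\[
F_j=\bigcup_{q\leq m<j}A_m,\qquad \psi_j=W(f^{-F_j}),\qquad C_j=\omega\setminus\dom\psi_j.
\]
Since \(\norm{F_j}\leq\epsilon\), the functions \(\psi_0\supseteq\psi_1\supseteq\cdots\) are \(r\)-descriptions of \(X\), and the sets \(C_j\) are null and increasing. Apply lemma \ref{lem:backward} to \(\psi_0\), these sets and \(\eta=\epsilon/2\) to get \(V,k,N,\delta,U\) and \(\chi=\psi_0^{-U}\).

Choose \(L\) such that for all \(n\geq L\) we have \(U\cap I_n=C_k\cap I_n\) and \(d_n(C_k)\leq\delta/3\). On these blocks \(\chi\) coincides with \(\psi_k\). For \(h\in\baire\) let \(\chi_h\subseteq\omega\times\{0,1\}\) coincide with \(\chi\) on the blocks \(I_n\) with \(n<L\), and with \(W(h^{-F_k})\) on the other blocks. Then \(\chi_h\) is r.e.\ in \(h\), uniformly, and \(\chi_f=\chi\). If \(m\geq\max(k,q)\) and \(f\sd h\subseteq A_m\) then \(f^{-F_{m+1}}\subseteq h^{-F_k}\). For such \(m\) and \(h\) we therefore have
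\begin{equation}\label{eq:common}
\chi^{-C_{m+1}}\subseteq\chi_h.
\end{equation}

Let \(\mathcal P\) be the class of \(h\in\baire\) such that
\begin{itemize}
\item[(P1)] \(\chi_h\) is single-valued,
\item[(P2)] \(d_n(\omega\setminus\dom\chi_h)\leq\delta/3\) for all \(n\geq L\), and
\item[(P3)] for all \(m\geq N\), \(V(\chi_h)\) is wrong about \(h\) at fewer than \(\epsilon2^{m-1}\) points of \(I_m\).
\end{itemize}
Conditions (P1) and (P3) are \(\Pi^0_1\) and (P2) is \(\Pi^0_2\). We have \(f\in\mathcal P\), with (P3) following from the two parts of lemma \ref{lem:backward} for \(E=\emptyset\). Finite variants of \(f\) are \(1\)-generic. So lemma \ref{lem:transfer} gives \(M\geq\max(k,q,N)\) such that \(h\in\mathcal P\) whenever \(f\sd h\subseteq A_m\) for some \(m\geq M\).

Now let \(\mathcal Q\) be the class of \(g\in\baire\) such that
\[
\forall m\geq M\ \forall h\ \bigl(g\sd h=A_m\implies\norm{\chi_g\sd\chi_h}>\delta/3\bigr).
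\]
The function \(h\) is specified by \(g\) and finitely many values, and the inequality is \(\Sigma^0_1\). So \(\mathcal Q\) is a \(\Pi^0_2\) class.

We claim that \(f\in\mathcal Q\). Suppose instead that \(m\geq M\), \(f\sd h=A_m\) and \(\norm{\chi\sd\chi_h}\leq\delta/3\). Note that \(h\in\mathcal P\), and let
\[
E=\{x\in\dom\chi:(x,\chi(x))\notin\chi_h\}.
\]
By \eqref{eq:common}, \(E\subseteq C_{m+1}\). The set \(E\) misses the first \(L\) blocks, and each of its elements is in \(\chi\sd\chi_h\) or outside \(\dom\chi_h\). So (P2) gives \(\norm E\leq2\delta/3\). As \(\chi^{-E}\subseteq\chi_h\), lemma \ref{lem:backward} shows that \(V(\chi_h)\) is right about \(f\) at more than \((1-\epsilon/2)2^m\) points of \(I_m\). More than \(\epsilon2^{m-1}\) of these points are in \(A_m\), and at each of those \(V(\chi_h)\) is wrong about \(h\). This contradicts (P3) and proves the claim.

By lemma \ref{lem:transfer} again, there is \(m\geq M\) such that every \(h\) with \(f\sd h\subseteq A_m\) is in \(\mathcal P\cap\mathcal Q\). Let \(f_y\) take the constant value \(y\) on \(A_m\) and agree with \(f\) elsewhere. By (P1) and \eqref{eq:common}, lemma \ref{lem:pigeon} applies to the functions \(\chi_{f_y}\). It gives \(y\neq z\) with \(\norm{\chi_{f_y}\sd\chi_{f_z}}\leq\delta/3\). Since \(f_y\sd f_z=A_m\), this contradicts \(f_y\in\mathcal Q\).
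\end{proof}

\section{Uniform Degrees Without Sets}\label{sec:uniform}

We now weaken the hypothesis on \(f\) when the reductions are uniform.

\begin{theorem}\label{thm:uniform}
If \(f\in\baire\) is weakly \(2\)-generic then no set \(X\) satisfies \(f\eqv{ug}X\), \(f\eqv{ud}X\) or \(f\eqv{ued}X\).
\end{theorem}

For a weakly \(2\)-generic \(f\), the string \(\tau\) in lemma \ref{lem:transfer} may be incompatible with \(f\). A uniform reduction lets us hide an entire initial segment, so replacing the start of \(f\) by \(\tau\) does no harm. The difficulty is that we can no longer apply that lemma twice. We put everything we need into one \(\Pi^0_2\) class by quantifying over the total extensions of a description and using the compactness of \(\cantor\).

\begin{proof}
By proposition \ref{prop:ed-g} we need only consider \(r\in\{\rg,\rd\}\). Suppose that \(W\) witnesses \(X\leq_{\mathrm{u}r}f\) and \(V\) witnesses \(f\leq_{\mathrm{u}r}X\). Let \(\psi=W(f)\).

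We first find a rational \(\delta>0\) and \(N\in\omega\) with the following property.
\begin{itemize}
\item[\((*)\)] If \(E\) is null, \(\norm E\leq\delta\) and \(m\geq N\) then \(V(\psi^{-E})\) is right about \(f\) at more than half the points of \(I_m\).
\end{itemize}
If there were none, we could choose for each \(i\) a counterexample \(E_i,m_i\) with \(\norm{E_i}\leq2^{-i}\) and \(m_i\geq i\). The set \(E=\bigcup_iE_i\) is null, because \(d_n(E)\leq\sum_{i<j}d_n(E_i)+2^{1-j}\) for every \(j\). So \(V(\psi^{-E})\) is a description of \(f\). But it is contained in each \(V(\psi^{-E_i})\), so it is right at no more than half the points of each \(I_{m_i}\), which is impossible.

Let \(Y^*\in\cantor\) agree with \(\psi\) on \(\dom\psi\) and with \(X\) elsewhere. This is an \(r\)-description of \(X\). Increasing \(N\), we may assume that \(V(Y^*)\) is wrong about \(f\) at fewer than half the points of \(I_m\) for all \(m\geq N\). Let \(\mathcal P\) be the class of \(h\in\baire\) satisfying both of the following.
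\begin{itemize}
\item[(A)] There is \(Y\in\cantor\) extending \(W(h)\) such that, for all \(m\geq N\), \(V(Y)\) is wrong about \(h\) at fewer than half the points of \(I_m\).
\item[(B)] For all \(m\geq N\) and \(Y\in\cantor\), if \(Y\) extends \(W(h^{-I_m})\) and \(\norm{Y\sd W(h)}\leq\delta\) then \(V(Y)\) is right about \(h\) at more than half the points of \(I_m\).
\end{itemize}
The requirement on \((h,Y)\) in (A) is \(\Pi^0_1\). For fixed \(m\) the implication in (B) is \(\Sigma^0_1\) in \((h,Y)\), as its hypotheses are \(\Pi^0_1\) and its conclusion is \(\Sigma^0_1\). By effective compactness, existential quantification over \(\cantor\) preserves \(\Pi^0_1\) and universal quantification over \(\cantor\) preserves \(\Sigma^0_1\), uniformly. Hence \(\mathcal P\) is \(\Pi^0_2\).

The set \(Y^*\) witnesses (A) for \(f\). If \(Y\) satisfies the hypotheses of (B) for \(f\) then \(E=Y\sd\psi\) is disjoint from the domain of \(W(f^{-I_m})\), so it is null. Since \(Y\) extends \(\psi^{-E}\), the conclusion follows from \((*)\). Thus \(f\in\mathcal P\).

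Take \(\tau\) from lemma \ref{lem:transfer} and \(m\geq N\) with \(I_m\cap\dom\tau=\emptyset\). Let \(h_y\) extend \(\tau\), take the constant value \(y\) on \(I_m\), and agree with \(f\) outside \(F=\dom\tau\cup I_m\). Each \(h_y\) is \(1\)-generic and hence in \(\mathcal P\). Let \(Y_y\) witness (A) for \(h_y\). The relation \(W(h_y^{-I_m})\) does not depend on \(y\), and every \(Y_z\) extends it. It contains \(W(f^{-F})\), whose domain has density \(1\). By lemma \ref{lem:pigeon} there are \(y\neq z\) with \(\norm{Y_y\sd Y_z}\leq\delta\).

Since \(Y_z\sd W(h_y)\subseteq Y_z\sd Y_y\), condition (B) for \(h_y\) applies to \(Y_z\). So \((x,y)\in V(Y_z)\) for more than half of the \(x\in I_m\). At each such \(x\), \(V(Y_z)\) is wrong about \(h_z\), contrary to the choice of \(Y_z\).
\end{proof}

\section{Bounded Functions Are Equivalent To Sets}\label{sec:bounded}

We turn to the positive results.

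\begin{theorem}\label{thm:bounded}
If \(f\in\baire\) is dominated by a \(\Delta^0_2\) function then there is a single set \(X\) with \(f\eqv{ug}X\), \(f\eqv{ud}X\) and \(f\eqv{ued}X\).
\end{theorem}

As in the coarse coding of \cite[\S5]{Gerdes}, we spread the values of \(f\) on \(I_n\) over several intervals of \(X\). Here we use only finitely many intervals for each \(n\), adding new ones when our approximation to the bound increases. Each interval records the values of \(f\) truncated at some height. Decoding is easy when descriptions never lie. For dense descriptions each interval may lie about a different small set of arguments, and these sets may cover \(I_n\). We handle this by letting the arguments vote, with \(z\) consulting the interval indexed by the apparent value of \(f(z)\).

\subsection{Defining The Encoding}

Fix a \(\Delta^0_2\) function \(b\) with \(f(x)\leq b(x)\) for all \(x\), and a computable approximation \(b_s\) to \(b\). Put
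\[
\beta(n)=1+\max\{b_s(x):s\in\omega,\ x\in I_n\},\qquad \Gamma=\{(n,v):v<\beta(n)\}.
\]
Then \(\beta(n)\) is finite, \(f(x)<\beta(n)\) for \(x\in I_n\), and \(\Gamma\) is r.e. Enumerate \(\Gamma\) without repetition as \((n_i,v_i)\), and choose a strictly increasing computable \(p\) with \(p(i)\geq n_i+v_i+2\). Let \(K_{n_i,v_i}=I_{p(i)}\).

Divide \(K_{n,v}\) into \(2^n\) intervals of equal length, called \emph{cells}, indexed by the elements of \(I_n\). For \(y\leq v+1\), the \emph{codeword} for \(y\) puts the \(y\)-th binary digit of \(j\) at the \(j\)-th position of a cell (counting both from \(0\)). The length of a cell is a multiple of \(2^{v+2}\), so distinct codewords differ at exactly half of the positions. These are words of the familiar Hadamard code.

\begin{definition}
The set \(X\) carries the codeword for \(\min(f(x),v+1)\) on cell \(x\) of \(K_{n,v}\). It is \(0\) outside the blocks \(K_{n,v}\).
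\end{definition}

\begin{lemma}\label{lem:easy}
\(X\red{ud}f\), \(X\red{ued}f\) and \(f\red{ued}X\).
\end{lemma}
\begin{proof}
Given a description of \(f\), follow the definition of \(X\) using the values it supplies. If it is undefined, or \(\Box\), at \(x\) then do the same on the cells indexed by \(x\). If the description fails to give the value of \(f\) exactly on \(S\), the result fails on at most the fraction \(d_n(S)\) of \(K_{n,v}\). There are finitely many such blocks for each \(n\), so the first two reductions follow from lemma \ref{lem:metric}.

Given \(X^{\Box U}\) with \(U\) null, call a cell legible if less than half of it lies in \(U\). We can read off the codeword on a legible cell. For each \(n\), search for \((n,v)\in\Gamma\) such that no legible cell of \(K_{n,v}\) carries the codeword for \(v+1\). The search halts since \(v=\beta(n)-1\) qualifies. Each legible cell \(x\) of this block gives the value \(f(x)\), and we output \(\Box\) on the rest of \(I_n\). The fraction of \(I_n\) receiving \(\Box\) is at most twice the fraction of \(K_{n,v}\) lying in \(U\). Distinct \(n\) use distinct blocks, so this tends to \(0\).
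\end{proof}

\subsection{Inverting The Encoding}

It remains to prove \(f\red{ud}X\). Let \(\chi\) be a partial function and fix \(n\). For \(v<\beta(n)\) and \(x\in I_n\), put \(a(v,x)=y\) if \(\chi\) is defined and agrees with the codeword for \(y\) on more than three quarters of cell \(x\) of \(K_{n,v}\). There is at most one such \(y\), and if there is none then \(a(v,x)\) is undefined. We call \(a\) the \emph{reading} of \(\chi\).

\begin{definition}
A \emph{table} of height \(T\) is a total function \(t\) on \([0,T]\times I_n\) with \(t(v,x)\leq v+1\). Let \(x,z\in I_n\) and \(y\leq H\leq T\), and put \(v=t(H,z)\). In the vote on \(x\) at height \(H\),
\begin{itemize}
\item \(z\) \emph{supports} \(y\) if \(y\leq v\leq H\) and \(t(v,x)=y\);
\item \(z\) \emph{opposes} \(y\) if \(v=H+1\), or if \(v\leq H\) and \(t(v,x)\neq\min(y,v+1)\).
\end{itemize}
We say that \(y\) is \emph{accepted} at height \(H\) if it has more supporters than opponents. If \((H,y)\) is lexicographically least such that \(y\) is accepted at height \(H\), then \(y\) is the \emph{verdict} of \(t\) on \(x\).
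\end{definition}

For \(x\in I_n\) we put \((x,y)\) into \(V(\chi)\) if there is \(T<\beta(n)\) such that every table of height \(T\) compatible with the reading of \(\chi\) has verdict \(y\) on \(x\). There are finitely many tables of each height, \(\Gamma\) is r.e., and each value of the reading is established by a finite part of \(\chi\). Further values of the reading only remove tables from consideration. Thus \(V\) is an enumeration operator.

If a table has a verdict on \(x\) then every taller table extending it has the same verdict. Since some table of height \(\beta(n)-1\) is compatible with the reading, \(V(\chi)\) is single-valued.

Call \((v,x)\) \emph{bad} unless \(a(v,x)\) is defined and equals \(\min(f(x),v+1)\). The point of the next estimate is that it does not depend on \(\beta(n)\).

\begin{lemma}\label{lem:vote}
Suppose that \(0<\delta\leq1\) and that for each \(v<\beta(n)\) at most \(\delta2^n\) pairs \((v,x)\) are bad. Then \(V(\chi)\) is right about \(f\) at all but at most \(5\sqrt\delta\,2^n\) points of \(I_n\).
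\end{lemma}
\begin{proof}
For \(x\in I_n\) let
\[
R(x)=\{z\in I_n:f(z)\geq f(x)\},\qquad B(x)=\{z\in I_n:(f(z),x)\text{ is bad}\}.
\]
We first show that \((x,f(x))\in V(\chi)\) whenever
\begin{equation}\label{eq:good}
|R(x)|>2\bigl(|B(x)|+\delta2^n\bigr).
\end{equation}
Let \(t\) be any table of height \(T=\beta(n)-1\) compatible with the reading, and consider the vote on \(x\) at a height \(H\leq T\). Call \(z\) honest if \((H,z)\) is not bad and \(z\notin B(x)\). At most \(|B(x)|+\delta2^n\) elements of \(I_n\) are dishonest. By \eqref{eq:good}, the honest members of \(R(x)\) outnumber them.

Let \(z\) be honest and \(v=t(H,z)\). Then \(v=\min(f(z),H+1)\). If \(v\leq H\) it follows that \(v=f(z)\) and \(t(v,x)=\min(f(x),v+1)\).

Suppose that \(y\neq f(x)\). No honest \(z\) supports \(y\), since \(y\leq v\) and \(y=\min(f(x),v+1)\) would imply \(y=f(x)\). Every honest \(z\in R(x)\) opposes \(y\). Indeed, either \(v=H+1\), or \(f(x)\leq v\leq H\) and \(t(v,x)=f(x)\neq\min(y,v+1)\). So \(y\) is not accepted at any height.

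Now take \(y=f(x)\) and \(H=T\). Every honest \(z\) has \(v=f(z)\leq H\) and so does not oppose \(y\), while every honest \(z\in R(x)\) supports \(y\). So \(f(x)\) is accepted, and it is the verdict of \(t\) on \(x\), as required.

It remains to count the \(x\) for which \eqref{eq:good} fails. Each has \(|B(x)|>\sqrt\delta\,2^n\) or \(|R(x)|\leq4\sqrt\delta\,2^n\). Since
\[
\sum_{x\in I_n}|B(x)|=\sum_{z\in I_n}|\{x\in I_n:(f(z),x)\text{ is bad}\}|\leq\delta4^n,
\]
there are at most \(\sqrt\delta\,2^n\) points of the first kind. If \(x\) has the least value of \(f\) among points of the second kind then all of them lie in \(R(x)\). So there are at most \(4\sqrt\delta\,2^n\) of those.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:bounded}]
Let \(\chi\) be a dense description of \(X\) and let \(0<\delta\leq1\). If \((v,x)\) is bad then \(\chi\) is undefined or incorrect on at least a quarter of the corresponding cell. For all large \(n\) it is undefined or incorrect on at most the fraction \(\delta/4\) of every block \(K_{n,v}\), so lemma \ref{lem:vote} applies. As \(\delta\) was arbitrary, \(V(\chi)\) is a dense description of \(f\). With lemma \ref{lem:easy} this gives \(f\eqv{ud}X\) and \(f\eqv{ued}X\). Proposition \ref{prop:ed-g} then gives \(f\eqv{ug}X\).
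\end{proof}

\subsection{Consequences}

A \(\Delta^0_2\) function that dominates every computable function is not computably bounded on any infinite set, yet by theorem \ref{thm:bounded} it is equivalent to a set. This is the promised answer to the second part of \cite[Question 6]{Gerdes}. We can also identify the oracles needed to produce a uniform degree without sets.

\begin{corollary}\label{cor:degrees}
For \(r\in\{\rg,\rd,\re\}\) and any oracle \(Z\) the following are equivalent.
\begin{enumerate}
\item \(Z\) computes a function \(f\) such that \(f\not\equiv_{\mathrm{u}r}X\) for every set \(X\).
\item \(Z\) computes a function that is not dominated by any \(\Delta^0_2\) function.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{thm:bounded} shows that (1) implies (2). Andrews, Gerdes and Miller \cite{AGM} proved that (2) holds iff \(Z\) computes a weakly \(2\)-generic \(G\in\cantor\). Write \(G=0^{f(0)}10^{f(1)}1\cdots\). If \(D\subseteq\omega^{<\omega}\) is dense and \(\Sigma^0_2\), then the strings \(0^{a_0}1\cdots0^{a_k}1\) with \(\langle a_0,\dots,a_k\rangle\in D\) form a dense \(\Sigma^0_2\) subset of \(2^{<\omega}\). Hence \(f\) is weakly \(2\)-generic, and theorem \ref{thm:uniform} gives (1).
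\end{proof}

One might hope to strengthen theorem \ref{thm:nonuniform} by finding a non-trivial function with only trivial sets below it. No such function exists.

\begin{corollary}
Let \(r\in\{\rg,\rd,\re\}\). If \(f\) is not \(r\)-computable then some set \(X\leq_{\mathrm{u}r}f\) is not \(r\)-computable.
\end{corollary}
\begin{proof}
Let \(h(x)\) be the least number which is not output within \(f(x)\) steps by any computation \(\varphi_e(x)\) with \(e\leq x\). Then \(h(x)\leq x+1\). Also \(h\leq_{\mathrm{u}r}f\), since \(h(x)\) is a computable function of \(x\) and \(f(x)\). If \(h\) is not \(r\)-computable, apply theorem \ref{thm:bounded} to \(h\).

Otherwise let \(\varphi_e\) be an \(r\)-description of \(h\), with \(\Box\) replaced by divergence if \(r=\re\). The set \(D=\{x\geq e:\varphi_e(x){\downarrow}=h(x)\}\) has density \(1\). It is r.e.\ if \(r=\rg\) and computable if \(r=\re\). Let \(f_D\) agree with \(f\) on \(D\) and be \(0\) elsewhere. Then \(f_D\equiv_{\mathrm{u}r}f\): the two functions have the same dense descriptions, and in the other cases we discard all values outside \(D\). For \(x\in D\) the computation \(\varphi_e(x)\) halts but takes more than \(f(x)\) steps. So \(f_D\) has a \(\Delta^0_2\) bound, and we apply theorem \ref{thm:bounded} to \(f_D\).
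\end{proof}

\section{A Weakly Generic Function Equivalent To A Set}\label{sec:weak}

Finally, we show that the difference between the hypotheses of theorems \ref{thm:nonuniform} and \ref{thm:uniform} is necessary.

\begin{theorem}\label{thm:weak}
There are a weakly \(2\)-generic \(f\in\baire\) and a set \(X\) with \(f\eqv{ned}X\) and \(f\eqv{ng}X\).
\end{theorem}

By theorem \ref{thm:uniform}, this \(f\) is non-uniformly equivalent to a set without being uniformly equivalent to any set.

Before meeting a dense set, \(f\) will announce its index by taking that value on a whole block. With the announcements and \(0'\) one can reconstruct \(f\). The set \(X\) records which attempts at this reconstruction agree with \(f\). A non-uniform reduction may assume that less than a quarter of every block is hidden, so it can read every real announcement. Genericity will also produce blocks that resemble announcements to any intermediate degree. We deal with these by testing agreement against a range of thresholds, so that hiding a few values leaves only a few tests undecided.

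\subsection{Construction}

Call a string \emph{full} if its length has the form \(2^m-1\). For such a string \(\tau\), let \(\tau*e\) be \(\tau\) followed by \(2^m\) copies of \(e\). Let \(D_e\) be the \(e\)-th \(\Sigma^0_2\) subset of \(\omega^{<\omega}\). For full \(\tau\), define \(w(e,\tau)\) by searching with \(0'\) for an extension of \(\tau*e\) in \(D_e\) and padding it with zeros to a full string. This partial function has a total computable approximation \(w_s(e,\tau)\), whose values are full extensions of \(\tau*e\), and which converges to \(w(e,\tau)\) whenever that is defined.

Let \(e_0,e_1,\dots\) list the indexes \(e\) for which \(D_e\) is dense. Put
\[
\tau_0=\langle\rangle,\qquad\tau_{i+1}=w(e_i,\tau_i),\qquad f=\bigcup_i\tau_i.
\]
Then \(f\) is weakly \(2\)-generic. Let \(2^{m_i}-1\) be the length of \(\tau_i\). The sequence \(m_i\) is strictly increasing, and \(f\) has the constant value \(e_i\) on \(I_{m_i}\).

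Given \(c=\langle c_0,\dots,c_{k-1}\rangle\) with \(k\geq1\), the \emph{run} of \(c\) at stage \(s\) is the sequence \(\tau^{c,s}_0,\dots,\tau^{c,s}_k\) defined by
\[
\tau^{c,s}_0=\langle\rangle,\qquad\tau^{c,s}_{i+1}=w_s(c_i,\tau^{c,s}_i).
\]
Let \(2^{m^{c,s}_i}-1\) be the length of \(\tau^{c,s}_i\). For all large \(s\) the run of \(\langle e_0,\dots,e_{k-1}\rangle\) is \emph{correct}, that is, equal to \(\tau_0,\dots,\tau_k\). We write \(\code c\) for the numerical code of \(c\), and always use \(k\) for its length.

\begin{definition}
A triple \((c,s,n)\) is \emph{active} if \(m^{c,s}_{k-1}\leq n<m^{c,s}_k\) and one of the following holds.
\begin{itemize}
\item \(s=\code c\).
\item \(s>\code c\) and the runs of \(c\) at stages \(s-1\) and \(s\) differ.
\end{itemize}
\end{definition}

The set of active triples is computable, and there are finitely many for each \(s\). Enumerate them, and computably assign to them an increasing sequence of blocks \(K_{c,s,n}\) of size at least \(2^{n+s}\). Divide \(K_{c,s,n}\) into cells of equal size indexed by \(I_n\times T_s\), where
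\[
T_s=\{\tfrac12+j2^{-s-2}:j<2^s\}\subseteq[\tfrac12,\tfrac34).
\]
Measure the agreement of \(f\) with the announcements in a run by
\[
\kappa(c,s)=\min_{i<k}d_{m^{c,s}_i}\bigl(f^{-1}(c_i)\bigr).
\]
We let \(X\) be constantly \(1\) on cell \((x,t)\) of \(K_{c,s,n}\) if \(\kappa(c,s)>t\) and \(f(x)=\tau^{c,s}_k(x)\). Everywhere else \(X\) is \(0\).

\subsection{Verification}

\begin{lemma}\label{lem:decode}
\(f\red{ued}X\).
\end{lemma}
\begin{proof}
Given \(X^{\Box U}\) with \(U\) null, and given \(n\), search for an active triple \((c,s,n)\) such that \(X^{\Box U}\) never takes the value \(0\) on \(K_{c,s,n}\). To see that one exists, choose \(k\) with \(m_{k-1}\leq n<m_k\) and let \(c=\langle e_0,\dots,e_{k-1}\rangle\). Let \(s\geq\code c\) be least such that the run of \(c\) is correct at all stages from \(s\) on. Then \((c,s,n)\) is active, \(\kappa(c,s)=1\), and \(X\) is \(1\) throughout \(K_{c,s,n}\).

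Using the triple found, for \(x\in I_n\) output \(\tau^{c,s}_k(x)\) if \(X^{\Box U}\) shows a \(1\) in some cell \((x,t)\). Otherwise output \(\Box\). Every numerical output is correct. If we output \(\Box\) at \(x\) then all the cells \((x,t)\) are contained in \(U\). So the fraction of \(I_n\) receiving \(\Box\) is at most the fraction of \(K_{c,s,n}\) lying in \(U\). Distinct \(n\) use distinct blocks, so this tends to \(0\).
\end{proof}

\begin{lemma}\label{lem:encode}
\(X\red{ned}f\).
\end{lemma}
\begin{proof}
Suppose we are given \(f^{\Box S}\) with \(S\) null. By non-uniformly supplying finitely many values of \(f\), we may assume that \(d_m(S)<1/4\) for all \(m\). From \(f^{\Box S}\) we can compute, for each \(c\) and \(s\), the numbers
\[
\kappa^-=\min_{i<k}d_{m^{c,s}_i}\bigl(f^{-1}(c_i)\setminus S\bigr),\qquad
\kappa^+=\min_{i<k}d_{m^{c,s}_i}\bigl(f^{-1}(c_i)\cup S\bigr).
\]
They satisfy \(\kappa^-\leq\kappa(c,s)\leq\kappa^+\). On cell \((x,t)\) of \(K_{c,s,n}\) we output \(0\) if \(\kappa^+\leq t\). If \(\kappa^->t\) and \(x\notin S\), we output \(1\) or \(0\) according as \(f(x)=\tau^{c,s}_k(x)\) or not. In the remaining cases we output \(\Box\). Outside the assigned blocks we output \(0\). All numerical outputs agree with \(X\), so we need only show that the set receiving \(\Box\) is null.

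Fix \(\eta>0\). Choose \(j\geq1\) with \(d_m(S)<\eta\) for all \(m\geq m_j\), and let \(\vec e=\langle e_0,\dots,e_{j-1}\rangle\). Choose \(s_0\), larger than the codes of all initial segments of \(\vec e\), such that \(2^{-s_0}<\eta\) and the run of \(\vec e\) is correct at all stages \(s\geq s_0\). All but finitely many active triples have \(s>s_0\), so consider such a triple \((c,s,n)\). The runs of \(\vec e\) and its initial segments have stopped changing, so \(c\) is none of these. Two cases remain.

Suppose that \(c\) disagrees with \(\vec e\), and let \(i<j\) be the first place where it does. Then \(m^{c,s}_i=m_i\), and \(f\) has the constant value \(e_i\neq c_i\) on that block. Thus \(\kappa^+<1/4\), and we output \(0\) throughout \(K_{c,s,n}\).

Suppose instead that \(c\) properly extends \(\vec e\). The terms with \(i<j\) in the definition of \(\kappa^-\) exceed \(3/4\). For \(i\geq j\) we have \(m^{c,s}_i\geq m_j\), so the \(i\)-th terms of \(\kappa^-\) and \(\kappa^+\) differ by less than \(\eta\). Hence either \(\kappa^->3/4\) or \(\kappa^+-\kappa^-<\eta\). In both cases the fraction of \(t\in T_s\) with \(\kappa^-\leq t<\kappa^+\) is at most \(4\eta+2^{-s}<5\eta\). Also \(n\geq m^{c,s}_{k-1}\geq m_j\), so \(d_n(S)<\eta\). A cell \((x,t)\) receives \(\Box\) only if \(\kappa^-\leq t<\kappa^+\) or \(x\in S\). So these cells make up a fraction less than \(6\eta\) of \(K_{c,s,n}\).

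As \(\eta\) was arbitrary, the result follows from lemma \ref{lem:metric}.
\end{proof}

Lemmas \ref{lem:decode} and \ref{lem:encode} give \(f\eqv{ned}X\), and proposition \ref{prop:ed-g} gives \(f\eqv{ng}X\). This proves theorem \ref{thm:weak}.

\section{Future Directions}\label{sec:future}

The decoding in lemma \ref{lem:decode} relies on descriptions never lying. The voting procedure of \S\ref{sec:bounded} does not obviously repair this, since a value of \(f\) no longer points to a particular block that is known to carry information. This leaves one threshold undetermined.

\begin{question}
Can a weakly \(2\)-generic function be non-uniformly densely equivalent to a set?
\end{question}

For the non-uniform reducibilities, an oracle computes a function equivalent to no set if it computes a \(2\)-generic, and only if it computes a weakly \(2\)-generic. Theorem \ref{thm:weak} does not close this gap, because the function built there might compute other functions that are equivalent to no set.

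\begin{question}
Does corollary \ref{cor:degrees} hold for the non-uniform reducibilities?
\end{question}

\begin{thebibliography}{9}

\bibitem{AGM}
U. Andrews, P. Gerdes and J. S. Miller, \emph{The degrees of bi-hyperhyperimmune sets}, Ann. Pure Appl. Logic 165 (2014), 803--811.

\bibitem{AHJ}
E. P. Astor, D. R. Hirschfeldt and C. G. Jockusch, Jr., \emph{Dense computability, upper cones, and minimal pairs}, Computability 8 (2019), 155--177. arXiv:1811.07172.

\bibitem{DI}
D. D. Dzhafarov and G. Igusa, \emph{Notions of robust information coding}, Computability 6 (2017), 105--124.

\bibitem{Gerdes}
P. M. Gerdes, \emph{Comparing notions of dense computability on \(\omega^\omega\) and \(2^\omega\)}, 2025. arXiv:2508.06925.

\bibitem{HJKS}
D. R. Hirschfeldt, C. G. Jockusch, Jr., R. Kuyper and P. E. Schupp, \emph{Coarse reducibility and algorithmic randomness}, J. Symbolic Logic 81 (2016), 1028--1046.

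\bibitem{Igusa}
G. Igusa, \emph{Nonexistence of minimal pairs for generic computability}, J. Symbolic Logic 78 (2013), 511--522.

\bibitem{JS}
C. G. Jockusch, Jr. and P. E. Schupp, \emph{Generic computability, Turing degrees, and asymptotic density}, J. London Math. Soc. 85 (2012), 472--490.

\end{thebibliography}

\end{document}
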